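\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\subp}[1]{\subsubsection*{\bf #1}}

\begin{document}

\title{The fractional Helly number and the complexity of zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{zone} of a set $W\subset\R^d$ in an arrangement of $n$ hyperplanes consists of the cells that meet $W$. Aronov, Pellegrini and Sharir showed that the zone of a $k$-dimensional algebraic surface has complexity $O(n^{\lfloor (d+k)/2\rfloor}\log n)$. We prove a zone theorem for \emph{arbitrary} sets, in which the fractional Helly number takes the place of the dimension: if convex sets that meet in $W$ obey the fractional Helly theorem for $(k+1)$-tuples, then the zone of $W$ has complexity at most $n^{\lfloor (d+k)/2\rfloor+o(1)}$. The exponent is best possible for all $d$ and $k$. This gives a converse to theorems of Matou\v{s}ek and of Holmsen and Pat\'akov\'a. It implies that a set which meets $o(n^d)$ cells of every arrangement meets at most $n^{d-1+o(1)}$ of them. We also show that the fractional Helly number of $t$-neighborly sets is exactly $d-t+1$, and that their zones have worst-case complexity $n^{d-\lceil t/2\rceil+o(1)}$.
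\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subp{The fractional Helly theorem}
Katchalski and Liu \cite{KL} proved that if a positive fraction of the $(d+1)$-tuples in a finite family of convex sets in $\R^d$ have a common point, then so does a positive fraction of the family. The least tuple size for which such a statement holds in a given set system is its \emph{fractional Helly number}. This number tends to exceed the dimension of the system by one, even when the ordinary Helly number is much larger. For instance, B\'ar\'any and Matou\v{s}ek \cite{BM} showed that it is $d+1$ for convex lattice sets in $\mathbb Z^d$, whose Helly number is $2^d$.

\subp{From arrangements to Helly-type theorems}
One explanation comes from counting cells. Matou\v{s}ek \cite{MatVC} proved that if the Venn diagram of any $n$ members of a set system has $o(n^q)$ nonempty regions, then the fractional Helly number is at most $q$. Holmsen and Pat\'akov\'a \cite{HP} found that for convex sets it is enough to control the Venn diagrams of halfspaces.

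\begin{theorem*}[Holmsen--Pat\'akov\'a]
In a separable convexity space with bounded Radon number, the fractional Helly number exceeds the dual VC-dimension of the halfspaces by at most one.
\end{theorem*}

Both results say that simple arrangements force a small fractional Helly number. They leave open whether this is the only way in which that number can be small.

\subp{Zones}
In $\R^d$, the part of a hyperplane arrangement that is relevant to a set $W$ is its \emph{zone}, the collection of cells meeting $W$. The zone of a hyperplane has $O(n^{d-1})$ faces \cite{ESS}. Aronov, Pellegrini and Sharir \cite{APS} obtained the bound $O(n^{d-1}\log n)$ for convex surfaces, as well as the following result.

\begin{theorem*}[Aronov--Pellegrini--Sharir]
In an arrangement of $n$ hyperplanes in $\R^d$, the zone of a $k$-dimensional algebraic surface of bounded degree has $O(n^{\lfloor (d+k)/2\rfloor}\log n)$ faces.
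\end{theorem*}

We show that a fractional Helly theorem alone forces the same exponent, with no algebraic, convex or topological assumption on $W$.

\subsection{The main results}
Throughout, $\W$ is a nonempty class of nonempty subsets of $\R^d$. It may consist of one infinite set or of many finite ones.

\subp{The fractional Helly number of a class}
Convex sets \emph{meet in $W$} if their intersection contains a point of $W$. The class $\W$ has the \emph{fractional Helly property for $q$-tuples} if for every $\alpha>0$ there is a $\beta>0$ with the following property. Whenever $W\in\W$, and at least $\alpha\binom nq$ of the $q$-tuples in a family of $n\ge q$ convex sets meet in $W$, some point of $\R^d$ lies in at least $\beta n$ of the sets. The least such $q\ge1$ is the \emph{fractional Helly number} of $\W$. It is at most $d+1$ by \cite{KL}.

\subsubsection*{Remark}
The common point is not required to lie in $W$. So the fractional Helly number of $\{W\}$ is at most that of the convexity space induced on $W$, and the upper bounds below hold a fortiori in terms of the latter.

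\subp{Cells and vertices}
Let $H$ be a finite set of hyperplanes in general position. A \emph{cell} of $H$ is a component of $\R^d\setminus\bigcup H$. Let $c(W,H)$ be the number of cells that meet $W$, and let $z(W,H)$ be the number of points that are vertices of such cells. For $|H|\ge d$, the number $z(W,H)$ is within a constant factor of the number of all faces of the zone, and $c(W,H)\le 2^dz(W,H)$. We write $c_\W(n)$ and $z_\W(n)$ for the maxima over $W\in\W$ and $|H|\le n$. Thus $c_\W$ is the dual shatter function of halfspaces on the members of $\W$.

\begin{theorem}\label{main}
Let $\W$ be a class of subsets of $\R^d$ with fractional Helly number $k+1$. Then for every $\varepsilon>0$,
\[z_\W(n)=O\big(n^{\lfloor (d+k)/2\rfloor+\varepsilon}\big).\]
Moreover $c_\W(n)=\Omega(n^k)$, and if $k=1$ then $c_\W(n)=O(n^{1+\varepsilon})$.
\end{theorem}

The exponent $\lfloor (d+k)/2\rfloor$ is attained by a $k$-dimensional flat.

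\subp{Neighborly sets}
A set $W$ is \emph{$t$-neighborly} if $\conv S\cap\conv(W\setminus S)=\emptyset$ for every $S\subset W$ with $|S|\le t$. For $t=1$ this is convex position, and the basic examples are the vertex sets of $t$-neighborly polytopes. Such sets need not lie on any algebraic surface of bounded degree. Our second result determines their fractional Helly number.

\begin{theorem}\label{neighborly}
For $1\le t\le d/2$, the class $\W$ of all $t$-neighborly subsets of $\R^d$ has fractional Helly number exactly $d-t+1$, and
$z_\W(n)=n^{d-\lceil t/2\rceil+o(1)}$.
\end{theorem}

Section \ref{s:main} reduces both theorems to statements about grids. First we describe what they imply.

\subsection{Consequences and relations to earlier work}

\subp{A converse to Matou\v{s}ek's theorem}
If $c_\W(n)=o(n^{k+1})$, then the lower bound in Theorem \ref{main} shows that the fractional Helly number is at most $k+1$. The upper bounds then reveal gaps in the possible rates of growth.

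\begin{corollary}\label{gap}
Let $\W$ be any class of subsets of $\R^d$ and let $\varepsilon>0$.
\begin{enumerate}
\item Either $c_\W(n)=\Theta(n^d)$, or $z_\W(n)=O(n^{d-1+\varepsilon})$.
\item Either $c_\W(n)=\Omega(n^2)$, or $c_\W(n)=O(n^{1+\varepsilon})$.
\item If $d\le3$ and $\W$ has fractional Helly number $k+1$, then $c_\W(n)=n^{k+o(1)}$.
\end{enumerate}
\end{corollary}

In every dimension, the conclusion of (3) holds for $k\in\{0,1,d-1,d\}$. We have not been able to decide whether it holds for $2\le k\le d-2$. In that range our exponent is sharp for the complexity of the zone, but we do not know the right exponent for the number of cells.

\subp{Earlier zone theorems}
A $k$-dimensional algebraic surface meets $O(n^k)$ cells, and a strictly convex surface is $1$-neighborly. Hence our theorems contain the bounds of \cite{APS} for these surfaces, with $n^\varepsilon$ in place of $\log n$. The many-cells bound of Aronov, Matou\v{s}ek and Sharir \cite{AMS} also applies to arbitrary sets, but it saves a power of $n$ only if such a saving is already known for the number of cells. The hypothesis of Theorem \ref{main} is purely qualitative.

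\subp{The Marcus--Tardos theorem}
We deduce Theorem \ref{main} from the statement that a complex zone forces a large grid in $W$. This is an analogue, for arbitrary hyperplanes, of the theorem of Marcus and Tardos \cite{MT} on $0$--$1$ matrices and of its higher-dimensional version by Klazar and Marcus \cite{KM}. One step of our proof is modelled on their count of wide blocks. The grids are close to the patterns that define dp-rank in model theory, whose relation to shatter functions is studied in \cite{ADHMS}. Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk \cite{DMMPT} recently obtained almost linear shatter functions for monadically dependent graph classes. Their hypothesis concerns all first-order formulas, while we exclude one kind of geometric configuration.

\subp{Crossing numbers}
Suppose $c_\W(n)=O(n^e)$ with $e>1$. Chazelle and Welzl \cite{CW} showed that any $n$ points of a member of $\W$ then have a spanning path of which every hyperplane crosses $O(n^{1-1/e})$ edges. By Theorem \ref{main}, the crossing number is therefore $n^{o(1)}$ when the fractional Helly number is at most $2$. Otherwise, as we show below, for every $s$ some member contains $s^2$ points in distinct cells of $2s-2$ hyperplanes. In any spanning tree on these points, one of the hyperplanes crosses $\Omega(s)$ edges. We get the following dichotomy.

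\begin{corollary}
In a class of finite sets in $\R^d$ that is closed under taking subsets, either the $n$-point members have spanning paths with crossing number $n^{o(1)}$, or for infinitely many $n$ there is an $n$-point member all of whose spanning trees have crossing number $\Omega(\sqrt n)$.
\end{corollary}

\subp{Helly-type theorems with fewer than $d+1$ sets}
Theorem \ref{neighborly} does not follow from the dual VC-dimension argument of \cite{HP}. Already for $t=1$, the vertices of a cube are in convex position and occupy all $2^d$ orthants. At the other extreme, neighborly polytopes in $\R^{2t}$ have fractional Helly number $t+1$, although the moment curve meets $O(n)$ cells and so has fractional Helly number $2$.

The $(p,q)$-theorem of Alon and Kleitman \cite{AK} requires $q\ge d+1$. Restricting the points where the sets meet lowers this threshold.

\begin{corollary}\label{pq}
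Let $1\le t\le d/2$ and $p\ge q\ge d-t+1$. Let $W\subset\R^d$ be $t$-neighborly, and let $F$ be a finite family of nonempty convex sets such that among any $p$ of them some $q$ meet in $W$. Then $F$ can be pierced by a number of points that depends only on $p$ and $d$.
\end{corollary}

\section{Proof of the main results}\label{s:main}

An \emph{array of order $s$} is a map $x:[s]^k\to\R^d$. Its \emph{slices in direction $l$} are the $s$ sets $\{x(i):i_l=a\}$ with $a\in[s]$. A \emph{subarray} is the restriction of $x$ to a product $A_1\times\dots\times A_k$ of sets of equal size, each renumbered in increasing order.

We call $x$ a \emph{$k$-grid} if, in every direction, its slices have pairwise disjoint convex hulls. We call $x$ \emph{ordered in direction $l$} if for every $a<s$ some hyperplane strictly separates $\{x(i):i_l\le a\}$ from $\{x(i):i_l>a\}$. Both properties pass to subarrays. By Lemma \ref{ordered} below, a large grid has a large subarray that is ordered in every direction.

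\begin{prop}\label{p:helly}
A class $\W$ has the fractional Helly property for $q$-tuples if and only if, for some $s$, no member of $\W$ contains a $q$-grid of order $s$.
\end{prop}

This is a restatement of the method of \cite{BM,HP}, and we derive it below. The new work lies in the next two propositions, which are proved in Sections \ref{s:zone} and \ref{s:neighborly}.

\begin{prop}\label{p:zone}
Let $0\le k<d$ and $s\ge2$, and let $\W$ be the class of subsets of $\R^d$ that contain no $(k+1)$-grid of order $s$. Then $z_\W(n)\le n^{\lfloor(d+k)/2\rfloor+o(1)}$. If $k=1$, then also $c_\W(n)\le n^{1+o(1)}$.
\end{prop}

\begin{prop}\label{p:neighborly}
If $k,t\ge1$ and $k+t>d$, then for some $s$ no $t$-neighborly subset of $\R^d$ contains a $k$-grid of order $s$.
\end{prop}

For Proposition \ref{p:helly} we use the following case of \cite[Lemma 6]{HP}, which extends \cite[Lemma 3.2]{BM}.

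\begin{lemma*}[B\'ar\'any--Matou\v{s}ek, Holmsen--Pat\'akov\'a]
For $q\ge2$ and $u\ge d+1$ there is an $m$ such that every array $x:[m]^q\to\R^d$ has one of the following properties, for any given direction $l$. Either some $d+1$ slices in direction $l$ have convex hulls with a common point, or there is a subarray of order $u$ in which any $d+1$ slices in direction $l$ include two with disjoint convex hulls.
\end{lemma*}

\begin{proof}[Proof of Proposition \ref{p:helly}]
Suppose $W$ contains a $q$-grid of order $s$. The convex hulls of its $qs$ slices have at least $s^q\ge q^{-q}\binom{qs}q$ $q$-tuples that meet in $W$, and no point lies in more than $q$ of them. So arbitrarily large $q$-grids rule out the fractional Helly property.

Conversely, suppose that no member of $\W$ contains a $q$-grid of order $s$. If $q=1$, the members have fewer than $s$ points and the pigeonhole principle applies. For $q\ge2$ we claim that the following holds for some $m$.
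\begin{itemize}
\item[$(*)$] If $W\in\W$, and $F_1,\dots,F_q$ are families of $m$ convex sets such that every transversal meets in $W$, then some $d+1$ members of one $F_l$ have a common point.
\end{itemize}
Choosing a point of $W$ for each transversal gives an array whose slices in direction $l$ lie in the members of $F_l$. If the conclusion of $(*)$ fails, the first alternative of the lemma never occurs. We apply the lemma in each direction in turn. Ramsey's theorem for graphs then gives $s$ slices with pairwise disjoint hulls in each direction. This is a $q$-grid of order $s$, a contradiction.

Now let $\alpha\binom nq$ of the $q$-tuples of a family meet in $W$, where we may assume that $n$ is large. By the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES}, there are $\Omega(n^{qm})$ choices of disjoint subfamilies $F_1,\dots,F_q$ as in $(*)$. Each yields an intersecting $(d+1)$-tuple, and each $(d+1)$-tuple arises $O(n^{qm-d-1})$ times. So a positive fraction of the $(d+1)$-tuples intersect, and \cite{KL} completes the proof.
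\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (assuming Proposition \ref{p:zone})]
By Proposition \ref{p:helly}, the $(k+1)$-grids in members of $\W$ have bounded order. The upper bounds follow from Proposition \ref{p:zone} if $k<d$, and they are trivial if $k=d$. The lower bound is trivial for $k=0$. For $k\ge1$ the members contain arbitrarily large $k$-grids, and hence, for every $s$, a $k$-grid of order $s$ that is ordered in all directions. Its $k(s-1)$ separating hyperplanes, slightly perturbed, have $s^k$ cells that meet the grid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neighborly} (assuming Propositions \ref{p:zone} and \ref{p:neighborly})]
Put $k=d-t$. By Propositions \ref{p:helly} and \ref{p:neighborly}, the fractional Helly number is at most $k+1$. Theorem \ref{main} then gives the upper bound on $z_\W$, since $\lfloor(d+k)/2\rfloor=d-\lceil t/2\rceil$.

For the lower bounds we construct a $t$-neighborly $k$-grid of any order $s$. It uses rapidly growing coordinates, as does the stretched grid of \cite{BMN}. For $j\le t$, fix an injection $\rho_j:[s]^k\to\mathbb N$ such that $i_j<i'_j$ implies $\rho_j(i)<\rho_j(i')$. With $1\ll M_1\ll\dots\ll M_t$, define
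\[x(i)=\big(M_1^{\rho_1(i)},M_1^{2\rho_1(i)},\dots,M_t^{\rho_t(i)},M_t^{2\rho_t(i)},\,i_{t+1},\dots,i_k\big)\in\R^d.\]
In each direction, the slices are separated by level sets of one coordinate.

We show by induction on $j\le t$ that for every $S\subset[s]^k$ with $|S|\le j$, some affine function of the first $2j$ coordinates is negative at $x(i)$ for $i\in S$ and positive for $i\notin S$. For $S=\emptyset$ take the constant $1$. Otherwise let $\rho$ be the largest value of $\rho_j$ on $S$, attained at $i^*$, and let $g$ be the function already found for $S\setminus\{i^*\}$. Add to $g$ the function
\[M_j^{2(\rho_j(i)-\rho)}-M_j^{\rho_j(i)-\rho+1/2},\]
which is linear in the two new coordinates. As $M_j\to\infty$, it tends to $0$, $-\infty$ or $+\infty$ according as $\rho_j(i)$ is less than, equal to or greater than $\rho$. So a large $M_j$ works for all $S$. Hence the grid is $t$-neighborly, and the fractional Helly number is exactly $k+1$.

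Finally, take the $k(s-1)$ hyperplanes that separate the slices. In the space of the other $d-k$ coordinates, take a large simple polytope $Q$ around the projection of the grid, with at most $s$ facets and $\Omega(s^{\lfloor (d-k)/2\rfloor})$ vertices. Add the facet hyperplanes of $\R^k\times Q$. The grid now meets $(s-2)^k$ cells that are products of a box with $Q$. They are simple polytopes, so they survive a perturbation into general position. Together they have $\Omega(s^{\lfloor(d+k)/2\rfloor})$ vertices. (The same arrangement gives the lower bound for a $k$-flat.)
\end{proof}

\begin{proof}[Proof of Corollary \ref{pq}]
Here $q\ge2$, and Proposition \ref{p:neighborly} excludes large $q$-grids, so $(*)$ holds. By Ramsey's theorem there is a $p'$ such that any $p'$ members of $F$ include $qm$ members all of whose $q$-tuples meet in $W$. By $(*)$, some $d+1$ of them intersect. Now apply the $(p',d+1)$-theorem \cite{AK}.
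\end{proof}

\section{Auxiliary results}\label{s:aux}

We use the \emph{product Ramsey theorem} \cite[Section 5.1]{GRS}. Given $s$, $r_1,\dots,r_k$ and a number of colors, it provides an $S$ with the following property. However the tuples $(B_1,\dots,B_k)$ with $B_l\subset[S]$ and $|B_l|=r_l$ are colored, there are $s$-element sets $A_l\subset[S]$ such that all tuples with $B_l\subset A_l$ have the same color.

\begin{lemma}\label{ordered}
For all $d,k,s$, every $k$-grid in $\R^d$ of sufficiently large order has a subarray of order $s$ that is ordered in every direction.
\end{lemma}

\begin{proof}
It suffices to treat one direction, and all slices below are taken in that direction. For $a<b$ there is an affine function $f_{ab}$ that is positive on slice $a$ and negative on slice $b$. We use induction on the dimension $D\le d+1$ of a linear space $V$ containing all the $f_{ab}$. The case $D=0$ is vacuous.

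By the product Ramsey theorem we may pass to a large subarray, of order $m$ say, on which $f_{ab}$ has a constant sign $\sigma_1$, $\sigma_2$ or $\sigma_3$ on slice $c$, according as $c<a$, $a<c<b$ or $c>b$. Here $\sigma_1,\sigma_2,\sigma_3\in\{+,0,-\}$ do not depend on $a,b,c$.

If $\sigma_1\ne\sigma_2$, keep the slices with odd index less than $m$. The functions $f_{am}$ with $a$ even, shifted by small constants if necessary, show that the resulting array is ordered. The case $\sigma_2\ne\sigma_3$ is symmetric. If all three signs are $0$, then $f_{12},f_{34},\dots$ are linearly independent, which is impossible for large $m$.

In the remaining cases, for $1<b<m$, put $g_b=f_{1b}$ if the common sign is $+$, and $g_b=-f_{bm}$ if it is $-$. Then $g_b$ is negative on slice $b$ and positive on all other slices. Rescale so that $g_b(x_0)=1$ at a fixed point $x_0$ of slice $1$. Now $g_b-g_a$ is positive on slice $a$ and negative on slice $b$. It lies in $\{f\in V:f(x_0)=0\}$, which has dimension $D-1$. Discard slices $1$ and $m$ and apply induction.
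\end{proof}

We also use two facts about polytopes in fixed dimension $d$; see \cite[Chapters 5 and 6]{Mat}. By the upper bound theorem, an intersection of $n$ halfspaces has $O(n^{\lfloor d/2\rfloor})$ vertices. A simple polytope with $v$ vertices has a triangulation with $O(v)$ simplices, for example the bottom-vertex triangulation.

Let $H$ consist of at most $n$ hyperplanes in general position, where $n\ge2$, and let $N\ge1$. An \emph{$N$-sample} of $H$ contains each member independently with probability $\min\{1,C\log n/N\}$, where $C$ is a large constant depending on $d$. The next lemma is the usual $\varepsilon$-net argument. Simplices may have any dimension.

\begin{lemma}\label{sample}
Let $G\subset H$ and let $R$ be an $N$-sample of $H$. With probability at least $1-n^{-2d}$, every simplex contained in the closure of a cell of $R\cap G$ is met by $O(N)$ members of $G$.
\end{lemma}

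\begin{proof}
The set of members of $G$ that strictly separate two given points takes $O(n^{2d})$ values. With the stated probability, $R$ meets each of these sets that has at least $N$ members. Two vertices of the simplex are then strictly separated by fewer than $N$ members of $G$. A hyperplane that meets the simplex either strictly separates two of its vertices or contains one, and each vertex lies on at most $d$ hyperplanes.
\end{proof}

For the induction in Section \ref{s:zone} we need grids whose slices are separated by the given hyperplanes. By a \emph{pair} $(W,H)$ we mean a set $H$ of hyperplanes in general position together with a finite set $W$ disjoint from $\bigcup H$. A \emph{$j$-pattern of order $s$} in $(W,H)$ is an array $x:[s]^j\to W$ for which there are $H_1,\dots,H_j\subset H$ such that
\[\text{$x(i)$ and $x(i')$ lie in the same cell of $H_l$}\iff i_l=i'_l.\]
Cells are disjoint convex sets, so every pattern is a grid. For fixed $d,k,s$, let $Z(n)=Z_{d,k,s}(n)$ be the maximum of $z(W,H)$ over the pairs in $\R^d$ with $|H|\le n$ and no $(k+1)$-pattern of order $s$. Deleting points or hyperplanes creates no patterns.

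A \emph{frame} for $(W,H)$ consists of $d+1$ generic hyperplanes bounding a simplex whose interior contains $W$ and all vertices of $H$. Adding a frame creates no patterns, does not decrease $z(W,H)$, and makes all cells meeting $W$ bounded.

The last lemma limits the effect of hyperplanes that are not needed to tell the points of $W$ apart.

\begin{lemma}\label{redundant}
Let $(W,H)$ be a pair with no $(k+1)$-pattern of order $s$. Suppose that $G\subset H$ cuts $W$ into the same parts as $H$ does. If $|G|\le a$ and $|H|\le b$, where $2\le a\le b$, then
\[z(W,H)\le O\big((b/a)^{\lfloor d/2\rfloor}\big)\cdot Z\big(O(a\log b)\big).\]
\end{lemma}

\begin{proof}
Add a frame to both $G$ and $H$. By Lemma \ref{sample} and Markov's inequality, there is a set $R\subset H$ of size $O(a\log b)$ such that every simplex in the closure of a cell of $R$ is met by $O(b/a)$ members of $H$. Triangulate the cells of $G\cup R$ that meet $W$. This takes $O(Z(|G\cup R|))$ simplices.

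By the assumption on $G$, each of these cells contains exactly one cell $D$ of $H$ that meets $W$. Let $\sigma$ be a simplex of the larger cell. Every vertex of $D$ in $\sigma$ is a vertex of $\overline D\cap\sigma$. This is an intersection of $O(b/a)$ halfspaces, so the upper bound theorem finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{p:zone}}\label{s:zone}

Since we may keep just one point of $W$ in each cell, the first assertion follows from
\[Z_{d,k,s}(n)\le n^{e+o(1)},\qquad\text{where } e=\lfloor(d+k)/2\rfloor.\]
We prove this by induction on $k$, for all $d>k$ and all $s\ge2$. If $k=0$, then fewer than $s$ cells meet $W$, and the upper bound theorem applies.

Let $k\ge1$, put $\kappa=\limsup_{n\to\infty}\log Z(n)/\log n\le d$, and suppose for contradiction that $\kappa>e$. We will split the zone among $n^{\delta\kappa+o(1)}$ simplices, each met by $O(n^{1-\delta})$ hyperplanes. On its own this would only reproduce the exponent $\kappa$. The gain comes from arranging that most of the hyperplanes meeting a simplex are redundant in the sense of Lemma \ref{redundant}.

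Put $u=2^s$. Choose $S$ so that every coloring of $[S]^k$ with $\binom{2^u}{s}$ colors is constant on a product of $s$-element sets, and set
\[\delta=\frac1{10dS^k},\qquad \theta=\frac{\delta(\kappa-e)}d\in(0,\delta].\]
Let $(W,H)$ be a pair with $|H|\le n$ and no $(k+1)$-pattern of order $s$. We assume that $n$ is large and that $H$ includes a frame. All $o(1)$ terms below are uniform in $(W,H)$.

\subp{Step 1: Rooms and exceptional hyperplanes}
By Lemma \ref{sample} there is a set $R\subset H$, containing the frame, such that $|R|\le n^{\delta+o(1)}$ and every simplex in the closure of a cell of $R$ is met by $O(n^{1-\delta})$ members of $H$. Call the cells of $R$ that meet $W$ \emph{rooms}. There are at most $n^{d\delta+o(1)}$ of them.

Two members of $H$ are \emph{equivalent in a room $A$} if they split $W\cap A$ into the same unordered pair of sets. A hyperplane is \emph{rare in $A$} if it meets $A$ and its equivalence class in $A$ has at most $\sqrt n$ members. For $h\in H\setminus R$, let $R_h=\{g\cap h:g\in R\}$, and let $W_h$ consist of one point of $h\cap A$ for every room $A$ in which $h$ is rare. Then $(W_h,R_h)$ is a pair in $h\cong\R^{d-1}$. Call $h$ \emph{exceptional} if this pair has a $k$-pattern of order $S$.

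We claim that at most $n^{2/3}$ hyperplanes are exceptional. An exceptional $h$ gives rooms $A(i)$, $i\in[S]^k$, in all of which it is rare. It also gives sets $R_1,\dots,R_k\subset R$ such that $A(i)$ and $A(i')$ lie in the same cell of $R_l$ exactly when $i_l=i'_l$. The number of possible systems $(A(i))_i$ is at most $n^{d\delta S^k+o(1)}=n^{1/10+o(1)}$.

Suppose that one system arises from more than $uS^k\sqrt n$ hyperplanes. Since they are rare, we can greedily choose a set $U$ of $u$ of them that are pairwise inequivalent in every $A(i)$. A set cut into fewer than $s$ parts has fewer than $u$ splits into unions of parts. Hence each $W\cap A(i)$ meets at least $s$ cells of $U$. Color $i$ by a set of $s$ such cells. On some product of $s$-element sets the color is constant, say $\{D_1,\dots,D_s\}$. Choosing $x(i,j)\in W\cap A(i)\cap D_j$ gives a $(k+1)$-pattern of order $s$, with the sets $R_1,\dots,R_k,U$. This is a contradiction. So there are at most $n^{1/2+1/10+o(1)}$ exceptional hyperplanes, which proves the claim.

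\subp{Step 2: Chambers}
Let $G_A$ be the set of non-exceptional hyperplanes that are rare in the room $A$. Take an $n^{1-\delta-\theta}$-sample $R'$ of $H$. With positive probability all of the following hold.
\begin{enumerate}
\item[(a)] $|R'|\le n^{\delta+\theta+o(1)}$.
\item[(b)] For every room $A$, each simplex in the closure of a cell of $R'\cap G_A$ is met by $O(n^{1-\delta-\theta})$ members of $G_A$.
\item[(c)] Each simplex in the closure of a room is met by at most $n^{\theta+o(1)}$ members of $R'$.
\end{enumerate}
Indeed, (b) follows from Lemma \ref{sample} and a union bound over the rooms. Properties (a) and (c) follow from Chernoff's inequality. For (c), note that the set of hyperplanes meeting such a simplex has size $O(n^{1-\delta})$ and takes only polynomially many values.

Subdivide each room $A$ by the hyperplanes of $R'\cap G_A$, and call the pieces that meet $W$ \emph{chambers}. Their closures are simple polytopes, and a point is a vertex of at most $2^d$ of them. We claim that the chambers have at most $n^{\delta\kappa+o(1)}$ vertices in all.

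The vertices of rooms number at most $Z(|R|)\le n^{\delta\kappa+o(1)}$. Any other vertex of a chamber in $A$ lies in the closure of $h\cap A$ for some $h\in R'\cap G_A$. Fix a non-exceptional $h\in R'\setminus R$. The sections $h\cap A$ with $h\in G_A$ are exactly the cells of $R_h$ that meet $W_h$. Since $h$ is not exceptional, the induction hypothesis shows that they have at most
\[Z_{d-1,k-1,S}(|R|)\le n^{\delta(e-1)+o(1)}\]
vertices. Triangulate them. Each simplex is met by $O(1)$ members of $R$, because these must contain one of its vertices. By (c), it therefore contains at most $n^{(d-1)\theta+o(1)}$ vertices of $R\cup R'$, all of which lie on $h$. Summing over $h$ and using (a), we get at most
\[n^{\delta+\theta+\delta(e-1)+(d-1)\theta+o(1)}=n^{\delta e+d\theta+o(1)}=n^{\delta\kappa+o(1)}\]
further vertices, as claimed.

\subp{Step 3: Counting inside a simplex}
Triangulate the chambers, using at most $n^{\delta\kappa+o(1)}$ simplices. Let $\sigma$ be one of them, coming from the room $A$, and let $H_\sigma$ be the set of members of $H$ that meet $\sigma$. Then $|H_\sigma|=O(n^{1-\delta})$.

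Let $G\subset H_\sigma$ consist of the members of $G_A\cap H_\sigma$, the exceptional members of $H_\sigma$, and one representative of every equivalence class in $A$ that meets $H_\sigma$ and has more than $\sqrt n$ members. By (b) and Step 1,
\[|G|\le O(n^{1-\delta-\theta})+n^{2/3}+\sqrt n=O(n^{1-\delta-\theta}).\]
Any other member of $H_\sigma$ either misses $A$ or is equivalent in $A$ to a representative. Thus $G$ and $H_\sigma$ cut $W\cap A$ into the same parts, and Lemma \ref{redundant} gives
\[z(W\cap A,H_\sigma)\le n^{\theta\lfloor d/2\rfloor+(1-\delta-\theta)\kappa+o(1)}.\]

Every cell $D$ of $H$ that meets $W$ lies in a chamber. A vertex of $D$ lies in some simplex $\sigma$ of that chamber, and it is a vertex of the cell of $H_\sigma$ containing $D$. Summing over the simplices, we obtain
\[z(W,H)\le n^{\kappa-\theta(\kappa-\lfloor d/2\rfloor)+o(1)}.\]
Since $\kappa>e\ge\lfloor d/2\rfloor$, this contradicts the definition of $\kappa$. The first assertion is proved.

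\subp{The number of cells when $k=1$}
Let $\gamma=\limsup\log c_\W(n)/\log n$, and suppose that $\gamma>1$. Take a pair $(W,H)$ with $W\in\W$ and $|H|\le n$, and choose $S$, $\delta$ and $R$ as above. Triangulate each room, and partition $W$ according to the relatively open faces of these triangulations. This gives pieces $W_1,\dots,W_m$ with pairwise disjoint convex hulls, where $m\le n^{d\delta+o(1)}$. Each piece is split by $O(n^{1-\delta})$ hyperplanes.

Define equivalence for each piece as before. Call $h$ rare for a piece if it splits the piece and its class has at most $\sqrt n$ members, and call $h$ exceptional if it is rare for at least $S$ pieces. As in Step 1, more than $uS\sqrt n$ hyperplanes that are rare for the same $S$ pieces would give $s$ pieces that all meet the same $s$ cells of some set $U$. This would be a $2$-grid of order $s$. So at most $n^{2/3}$ hyperplanes are exceptional.

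Let $a_j$ be the number of non-exceptional hyperplanes that are rare for $W_j$, and put $b_j=a_j+2\lceil n^{2/3}\rceil$. Then $b_j=O(n^{1-\delta})$ and $\sum_jb_j=O(n)$. As in Step 3, at most $b_j$ hyperplanes suffice to cut $W_j$ into the same parts as $H$ does. Therefore
\[c(W,H)\le\sum_j b_j^{\gamma+o(1)}\le n^{1+(1-\delta)(\gamma-1)+o(1)}=n^{\gamma-\delta(\gamma-1)+o(1)},\]
contradicting the definition of $\gamma$. \qed

\section{Proof of Proposition \ref{p:neighborly}}\label{s:neighborly}

We project the grid repeatedly from one of its corners. Each projection lowers the dimension by one. It costs either one direction of the grid or one degree of neighborliness, but never both.

Call a set of indices in $[s]^k$ \emph{scattered} if any two of its members differ in every coordinate. For $\Lambda\subset[k]$ and $t\ge0$, say that an array $x$ has \emph{type $(\Lambda,t)$} if
\begin{enumerate}
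\item[(i)] $x$ is ordered in every direction $l\in\Lambda$, and
\item[(ii)] $\conv x(I)\cap\conv x(J)=\emptyset$ whenever $I$ and $J$ are disjoint, $I\cup J$ is scattered, and $|I|\le t$.
\end{enumerate}
By Lemma \ref{ordered}, large $t$-neighborly $k$-grids contain large arrays of type $([k],t)$. So it suffices to prove the following, for fixed $k$.
\begin{quote}
\emph{If $\R^d$ contains arrays of type $(\Lambda,t)$ and of arbitrarily large order, then $|\Lambda|+t\le d$.}
\end{quote}
We use induction on $d$. The case $d=0$ is clear. If $\Lambda=\emptyset$, apply Radon's theorem to $d+2$ scattered indices. So let $d\ge1$ and $\Lambda\ne\emptyset$, and let $x$ have type $(\Lambda,t)$ and large order $s$. Below, a \emph{large} subarray is one whose order tends to infinity with $s$.

Conditions (i) and (ii) survive small perturbations, so we may assume that the points $x(i)$ are distinct and in general position. For $l\in\Lambda$ and $a<s$, let $h_{l,a}$ be a hyperplane with the points $x(i)$, $i_l\le a$, strictly on its \emph{lower} side and all other points strictly on its \emph{upper} side. The corner $o=x(s,\dots,s)$ is on the upper side of every $h_{l,a}$. Its index can be added to any scattered subset of $[s-1]^k$, and the set remains scattered.

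\subp{The projection}
Let $i,j\in[s-1]^k$ satisfy $i_l<j_l$ for all $l$. The segment from $x(i)$ to $o$ crosses each of the hyperplanes $h_{l,j_l}$, $l\in\Lambda$. Color $(i,j)$ by a direction $l$ whose hyperplane is reached first. By the product Ramsey theorem, the color is a constant $\lambda$ on a large product $A_1\times\dots\times A_k$. Put $h=h_{\lambda,\max A_\lambda}$. For $i$ with $i_l\in A_l\setminus\{\max A_l\}$ for all $l$, let $y(i)$ be the point where the segment from $x(i)$ to $o$ meets $h$.

Let $l\in\Lambda\setminus\{\lambda\}$ and $a\in A_l$. If $i_l<a$, then $y(i)$ is on the closed lower side of $h_{l,a}$, by the choice of $\lambda$. If $i_l>a$, then $y(i)$ is on the open upper side, because both $x(i)$ and $o$ are. After keeping only every second index in each direction, we therefore have a large array $y$ in $h\cong\R^{d-1}$ that is ordered in all directions of $\Lambda\setminus\{\lambda\}$.

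Any $d$ points of $y$ are affinely independent. Central projection from $o$ maps $\conv x(I)$ onto $\conv y(I)$. Hence:
\begin{itemize}
\item[$(\dagger)$] If $\conv y(I)$ meets $\conv y(J)$, then some ray from $o$ contains a point $v\in\conv x(I)$ and a point $w\in\conv x(J)$.
\end{itemize}
Using the product Ramsey theorem once more, we pass to a large subarray on which the orientation of $(y(i^1),\dots,y(i^d))$, for scattered $i^1,\dots,i^d$, depends only on the $k$ linear orders that the coordinates induce on these indices. There are two cases.

\subp{Case 1: The orientation depends on the order in coordinate $\lambda$}
Then two systems of orders that differ by one adjacent transposition in coordinate $\lambda$ have opposite orientations. Say that the transposition exchanges $i^1$ and $i^2$. We can fix $i^3,\dots,i^d$, the coordinates of $i^2$ other than $\lambda$, and long intervals $B_1,\dots,B_k$, so that the following holds. Every choice of $i^1\in B_1\times\dots\times B_k$ and $i^2_\lambda=a\in B_\lambda\setminus\{i^1_\lambda\}$ gives the first system if $i^1_\lambda<a$ and the second if $i^1_\lambda>a$.

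For fixed $a$, the orientation is the sign of an affine function of $y(i^1)$. This function separates the points with $i^1_\lambda<a$ from those with $i^1_\lambda>a$. Keeping every second index of each $B_l$, we obtain a large subarray that is ordered in all directions of $\Lambda$.

If $t=0$, induction gives $|\Lambda|\le d-1$, and we are done. Otherwise we claim that this subarray has type $(\Lambda,t-1)$. Suppose that (ii) fails for $I,J$ with $|I|\le t-1$, and take $v,w$ from $(\dagger)$. If $v$ lies between $o$ and $w$, then $\conv x(I)$ meets $\conv(x(J)\cup\{o\})$. If $w$ lies between $o$ and $v$, then $\conv(x(I)\cup\{o\})$ meets $\conv x(J)$. Both contradict (ii) for $x$. By induction, $|\Lambda|+t-1\le d-1$.

\subp{Case 2: The orientation does not depend on the order in coordinate $\lambda$}
We claim that $y$ has type $(\Lambda\setminus\{\lambda\},t)$. Suppose that (ii) fails for $I,J$ with $|I|\le t$. Permute the $\lambda$-coordinates of the members of $I\cup J$ so that all those of $I$ become larger than all those of $J$. Call the resulting sets $I'$ and $J'$. No orientation changes. For points in general position, the orientations determine the Radon partitions, and hence which subsets have intersecting hulls. So $\conv y(I')$ meets $\conv y(J')$.

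Take $v\in\conv x(I')$ and $w\in\conv x(J')$ from $(\dagger)$. One of the hyperplanes $h_{\lambda,a}$ has $o$ and $x(I')$ on its upper side and $x(J')$ on its lower side. Hence $v$ lies between $o$ and $w$, and $\conv x(I')$ meets $\conv(x(J')\cup\{o\})$. This contradicts (ii) for $x$. By induction, $|\Lambda|-1+t\le d-1$.

\medskip
One choice of $\lambda$ and one of the two cases occur for arbitrarily large $s$, which justifies the use of the induction hypothesis. In either case $|\Lambda|+t\le d$. \qed

\end{document}
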